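\documentclass[a4paper,12pt,reqno]{amsart}
\title{Complete asymptotics for the probability that random dice are transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, amsfonts, a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\a{\alpha}
\def\be{\beta}
\def\om{\omega}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Consider dice whose $n$ faces take values in $\{1,\dots,n\}$ and have average $(n+1)/2$. One die \emph{beats} another if it is more likely to roll higher than lower. For three random dice, the probability that $A$ beats $C$, given that $A$ beats $B$ and $B$ beats $C$, tends to $1/2$. This was proved by Polymath for the balanced sequences model and by Sah and Sawhney for the multiset model. We show that in both models the probability is $\frac12-\frac cn+O(n^{-2})$ for an explicit constant $c>0$. More generally, for any fixed number of dice, the probability of any pattern of wins, losses and ties has an asymptotic expansion to all orders in powers of $1/n$. Its order of magnitude is exactly $n^{-\nu}$ when there are $\nu$ ties, as Sah and Sawhney predicted.
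\end{abstract}
\maketitle

\section{Introduction}

Efron's famous four dice, each of which tends to roll higher than the next in a cycle, show that dice cannot be ranked by strength. Conrey, Gabbard, Grant, Liu and Morrison \cite{CGG} asked whether such behaviour is exceptional, and their experiments suggested that among dice with equal face sums it is not.

To be precise, write $[n]=\{1,\dots,n\}$ and call $A=(a_1,\dots,a_n)\in[n]^n$ an \emph{$n$-sided die} if $\sum_ia_i=n(n+1)/2$. In the \emph{balanced sequences model} a random die is uniformly distributed over all such sequences. In the \emph{multiset model} it is uniformly distributed over the non-decreasing ones. The \emph{margin} of $A$ over $B$ is
\[M(A,B)=\sum_{i,j}\sgn(a_i-b_j).\]
We say that $A$ \emph{beats} $B$, and write $A\succ B$, if $M(A,B)>0$, and that $A$ \emph{ties with} $B$ if $M(A,B)=0$. Three dice are \emph{intransitive} if they beat one another cyclically. Random dice are always taken independently from one and the same model.

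The following statement was conjectured in \cite{CGG} for the multiset model. Polymath \cite{Pol} proved it for the balanced sequences model, and Sah and Sawhney \cite{SS} for both.

\begin{theorem}[\cite{Pol,SS}]\label{known}
If $A,B,C$ are random $n$-sided dice, then $A$ ties with $B$ with probability $o(1)$, and $\P[A\succ C\mid A\succ B\succ C]=\frac12+o(1)$.
\end{theorem}

Our aim is to determine the error terms. Two absolute constants are involved. The first is
\[I=\int_0^\infty\varphi(t)\,dt=3.0728\ldots,\qquad\text{where}\qquad\varphi(t)=\frac{t^3}{3(t\cosh t-\sinh t)}.\]
For the second, let $\om_1<\om_2<\cdots$ be the positive solutions of $\tan\om=\om$, and for $u\in[-1,1]$ put
\[e_l^+(u)=\frac{\sqrt2\,(\cos\om_lu-\cos\om_l)}{\sin\om_l},\qquad e_l^-(u)=\frac{\sqrt2\,\sin\om_lu}{\sin\om_l},\qquad G=\sum_{l\ge1}\frac{g_l^+e_l^++g_l^-e_l^-}{\om_l},\]
where the $g_l^\pm$ are independent standard normal variables. Writing $\av{f}$ for the average of $f$ over $[-1,1]$, define
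\[\Xi=\frac{\av{G^3}}{\av{G^2}^{3/2}}+\frac{9\av{u^2G}}{\av{G^2}^{1/2}},\qquad J=\E\,\Xi^2.\]
Finally, let $(v,\mu)=(1,1)$ in the balanced sequences model and $(v,\mu)=(2,6)$ in the multiset model, and set
\[\tau=\frac I{\pi v},\qquad\kappa=\frac{\mu^2J}{18\pi v^3}.\]

\begin{theorem}\label{triple}
Let $A,B,C$ be random $n$-sided dice in either model. Then
\begin{align*}
\P[A\succ C\mid A\succ B\succ C]&=\frac12-\frac{\tau-2\kappa}{2n}+O(n^{-2}),\\
\P[C\succ A\mid A\succ B\succ C]&=\frac12-\frac{\tau+2\kappa}{2n}+O(n^{-2}),\\
\P[A,B,C\text{ are intransitive}]&=\frac14-\frac{3(\tau+\kappa)}{4n}+O(n^{-2}),\\
\P[A\text{ ties with }B]&=\frac\tau n+O(n^{-2}).
\end{align*}
Moreover $0<2\kappa<\tau$, so none of the terms of order $1/n$ vanishes.
\end{theorem}

Thus the information that $A\succ B\succ C$ does favour $A$ over $C$, by $2\kappa/n$, but the advantage is too small to make up for the chance of a tie. A rough numerical evaluation, which the proofs do not use, gives $J\approx0.8$. In the multiset model the first two terms of the third formula then give $0.229$, $0.236$, $0.240$, $0.242$ for $n=20,30,40,50$. The simulations in \cite{CGG} gave $0.227$, $0.236$, $0.238$, $0.245$.

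There is no need to stop at the first correction, or at three dice. A \emph{pattern} on $k$ dice is a family $\sigma=(\sigma_{ab})_{1\le a<b\le k}$ of elements of $\{-1,0,1\}$.

\begin{theorem}\label{patterns}
Fix either model, and a pattern $\sigma$ on $k\ge2$ dice with exactly $\nu$ zero entries. There are real numbers $C_0(\sigma)>0,C_1(\sigma),C_2(\sigma),\dots$ such that for every $R$, random $n$-sided dice $A_1,\dots,A_k$ satisfy
\[\P[\sgn M(A_a,A_b)=\sigma_{ab}\text{ for all }a<b]=n^{-\nu}\Bigl(\sum_{r<R}C_r(\sigma)n^{-r}+O(n^{-R})\Bigr).\]
\end{theorem}

In particular, every probability in Theorem \ref{triple} has a complete expansion in powers of $1/n$. We make no claim that these series converge. Theorem \ref{patterns} is deduced from the following local limit theorem.

\begin{theorem}\label{local}
Fix either model, let $k\ge2$ and put $d=\binom k2$. There are Schwartz functions $p_0,p_1,\dots$ on $\R^d$ such that for every $R$, uniformly in $m\in\Z^d$,
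\[n^d\,\P[M(A_a,A_b)=m_{ab}\text{ for all }a<b]=\sum_{r<R}n^{-r}p_r(m/n)+O(n^{-R}).\]
The function $p_0$ is an everywhere positive probability density. When $k=2$ its characteristic function is $\varphi(vt)$.
\end{theorem}

The central step in \cite{Pol} is that almost every die beats about half of the others. We obtain the limiting law of the fluctuations.

\begin{theorem}\label{strength}
In either model, $\sqrt n\,\bigl(\P[B\succ A\mid B]-\frac12\bigr)$ converges in distribution to $\mu\,\Xi/(6\sqrt{2\pi v^3})$.
\end{theorem}

In outline, the proof runs as follows. We encode $k$ dice as a random walk in $\Z^k$, and record its position, its integral, and the signed areas of its projections to the coordinate planes. The constraints on the dice say that the first two of these end at zero, and the areas are then the margins. We show that the joint characteristic function of all these quantities decays faster than any power, uniformly in $n$. We also show that it has an expansion in powers of $n^{-1/2}$, because the rescaled walk is an Euler scheme for a diffusion. Fourier inversion then gives Theorem \ref{local}, the odd powers disappearing by symmetry. A separate calculation identifies $\kappa$ and compares it with $\tau$.

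\subsection{Earlier work}
The estimates in \cite{Pol} are quantitative, and yield an error term $(\log n)^{O(1)}/n$ in Theorem \ref{known} for the balanced sequences model. Cornacchia and H\k{a}z{\l}a \cite{CH} make this deduction for dice with real faces, and show that for four such dice the possible tournaments are not asymptotically equally likely.

The closest work is that of Sah and Sawhney \cite{SS}. For both models they find the limiting joint law of the margins, in terms of the spectrum of an integral operator, and prove that a tie has probability asymptotic to a constant times $1/n$. So the leading terms of Theorem \ref{patterns} for $\nu=0$ and for $(k,\nu)=(2,1)$ are theirs. They remark, without giving a proof, that their methods also yield the leading term of Theorem \ref{local} for $k=2$. They predict the leading term of Theorem \ref{patterns} for general $\nu$ and leave it open. Their operator is half of the operator $K$ in Lemma \ref{spectrum} below, so the numbers they call $\sigma_l$, for which they expected no closed form, are $1/(2\om_l)$.

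Several ingredients are borrowed. The description of dice by independent counts comes from \cite{SS}, and the use of second differences in Lemma \ref{theta} comes from \cite{Pol}. The proof of Lemma \ref{weak} follows the method of Talay and Tubaro \cite{TT}. The function $\varphi$ occurs among the variants of L\'evy's stochastic area formula found by Biane and Yor \cite{BY}, and a link between unconstrained dice and L\'evy area is noted in \cite{ELT}. Our walk can be viewed as a non-centred lattice walk on a nilpotent group. Local limit theorems for non-lattice walks on such groups are proved in \cite{BB}, and Edgeworth expansions for centred walks in \cite{Nam}, but we do not use these results.

Throughout, $n\ge2$. Implied constants, and positive constants $c,C$ that may change from line to line, can depend on $k$, the model and fixed integer parameters such as $R$, but never on $n$.

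\section{A reduction to four expectations}

Define the \emph{bias} of a die $B$ by $\bias(B)=\E[\sgn M(A,B)\mid B]$, where $A$ is a random die. For three random dice let $s_1,s_2,s_3$ be the signs of $M(A,B)$, $M(B,C)$, $M(C,A)$, and let $\delta_i=1-|s_i|$ be the indicator of the corresponding tie.

\begin{lemma}\label{reduction}
The four asymptotic formulas in Theorem \ref{triple} hold provided that
\[\E\,\delta_1=\frac\tau n+O(n^{-2}),\qquad\E\bias(B)^2=\frac\kappa n+O(n^{-2}),\]
and that $\E\,\delta_1\delta_2$ and $\E\,s_1s_2\delta_3$ are $O(n^{-2})$.
\end{lemma}

\begin{proof}
The indicator of $s_i=\pm1$ is $(1-\delta_i\pm s_i)/2$. Replacing each face $j$ by $n+1-j$ preserves both models and changes the sign of every $s_i$. Hence monomials of odd degree in the $s_i$ have mean zero. The law of $(s_1,s_2,s_3)$ is invariant under cyclic shifts, and conditioning on $B$ gives $\E s_1s_2=-\E\bias(B)^2$. Multiplying out the indicators, we obtain
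\begin{align*}
\P[s_1=s_2=1,\ s_3=\pm1]&=\frac18\Bigl(1-\frac{3\tau+\kappa\pm2\kappa}n\Bigr)+O(n^{-2}),\\
\P[s_1=s_2=1]&=\frac14\Bigl(1-\frac{2\tau+\kappa}n\Bigr)+O(n^{-2}).
\end{align*}
The conditional probabilities are the quotients of these, and the probability of intransitivity is $2\P[s_1=s_2=s_3=1]$.
\end{proof}

\section{A random walk related to \texorpdfstring{$k$}{k} dice}

Let $1+\xi$ be Poisson with mean $1$ in the balanced sequences model, and let $\P[1+\xi=j]=2^{-j-1}$ for $j\ge0$ in the multiset model. All moments of $\xi$ are finite, and
\[\E\xi=0,\qquad\E\xi^2=v,\qquad\E\xi^3=\mu.\]
Write $\psi(\theta)=\E e^{i\theta\xi}$, and let $\|\theta\|_\T$ be the distance from $\theta$ to $2\pi\Z$. Since $1-|\psi(\theta)|^2\ge2\P[\xi=0]\P[\xi=1](1-\cos\theta)$, we have
\begin{equation}\label{psi}
|\psi(\theta)|\le\exp(-c\|\theta\|_\T^2).
\end{equation}

Fix $k\ge1$, and put $d=\binom k2$ and $D=2k+d$. Vectors $z\in\R^d$ are indexed by pairs $a<b$, with the convention $z_{ba}=-z_{ab}$. For $x,x'\in\R^k$ let $(x\wedge x')_{ab}=x_ax'_b-x_bx'_a$. Take vectors $\xi_j=(\xi_j^1,\dots,\xi_j^k)$ whose entries are independent copies of $\xi$, and define a walk in $\Z^D$, started at the origin, by
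\[X_j=X_{j-1}+\xi_j,\qquad Y_j=Y_{j-1}+X_{j-1},\qquad Z_j=Z_{j-1}+\xi_j\wedge X_{j-1}.\]
If $(S\eta)_i=\sum_{j=1}^n\sgn(i-j)\eta_j$ for $\eta\in\R^n$, then
\[X_n=\sum_{j=1}^n\xi_j,\qquad Y_n=\sum_{j=1}^n(n-j)\xi_j,\qquad(Z_n)_{ab}=\sum_{j=1}^n\xi_j^a(S\xi^b)_j.\]
Let $\cE_n$ be the event that $X_n=Y_n=0$. The next lemma is essentially in \cite[Section 2]{SS}.

\begin{lemma}\label{counts}
Conditionally on $\cE_n$, the numbers $1+\xi_j^a$ have the joint law of the numbers of faces equal to $j$ on random dice $A_1,\dots,A_k$, and $(Z_n)_{ab}=M(A_a,A_b)$.
\end{lemma}

\begin{proof}
The event $\cE_n$ says that each die has $n$ faces with sum $n(n+1)/2$. On it, the probability of a vector of counts $(x_j)$ is proportional to $\prod_j1/x_j!$ in the Poisson case and constant in the geometric case, as required. The margin is $\sum_{i,j}\sgn(i-j)(1+\xi_i^a)(1+\xi_j^b)$. The constant term vanishes by antisymmetry. The linear terms vanish on $\cE_n$, because $\sum_j\sgn(i-j)$ is an affine function of $i$.
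\end{proof}

From now on $\e=n^{-1/2}$ and $W_{n,j}=(\e X_j,\e^3Y_j,\e^2Z_j)$. Both $X_j$ and $Z_j$ are martingales. Burkholder's inequality therefore gives, for each $p\ge2$, $L^p$ norms $O(\sqrt j)$ for $X_j$ and $O(j)$ for $Z_j$. The norm of $Y_j$ is then $O(j^{3/2})$, so
\begin{equation}\label{moments}
\sup_n\max_{j\le n}\E|W_{n,j}|^p<\infty\qquad\text{for every }p.
\end{equation}
Let $\Phi_n(t)=\E\exp(it\cdot W_{n,n})$. A fundamental domain for this periodic function is
\[\Omega_n=\{(n^{1/2}\a,n^{3/2}\be,n\theta):\a,\be\in[-\pi,\pi]^k,\ \theta\in[-\pi,\pi]^d\}.\]

\section{A heuristic argument for the order of the error}

Nothing in this section is used in the proofs. Once $B$ is fixed, $M(A,B)$ is a linear form in the counts of $A$, with coefficients of size about $\sqrt n$. It should be close to a Gaussian with standard deviation of order $n$, which accounts for the ties. Its skewness is of order $n^{-1/2}$, and conditioning on $\cE_n$ shifts its mean by about $n^{-1/2}$ standard deviations. These two effects produce the two terms of $\Xi$. The bias of $B$ is therefore of order $n^{-1/2}$, and by Lemma \ref{reduction} it enters through its square.

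Turning this directly into a proof would mean discarding atypical dice $B$, which is where \cite{Pol} loses powers of $\log n$. It would also cope badly with several simultaneous ties. We shall instead expand $\Phi_n$ with all the dice random, and fix a die only at the end, to identify a coefficient that is already known to exist.

\section{Properties of the characteristic function}

\subsection{An upper bound on the whole fundamental domain}

Let $t=(n^{1/2}\a,n^{3/2}\be,n\theta)\in\Omega_n$ and fix $a\in[k]$. If all $\xi^b$ with $b\ne a$ are given, then $t\cdot W_{n,n}$ is a constant plus $\sum_j\gamma_j\xi_j^a$, where
\[\gamma_j=\a_a+\be_a(n-j)+\sum_{b\ne a}\theta_{ab}(S\xi^b)_j.\]
By \eqref{psi},
\begin{equation}\label{gamma}
|\Phi_n(t)|\le\E\exp\Bigl(-c\sum_j\|\gamma_j\|_\T^2\Bigr).
\end{equation}

\begin{lemma}\label{theta}
For $t\in\Omega_n$ and $a\ne b$ we have $|\Phi_n(t)|\le C\exp(-cn|\theta_{ab}|)$.
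\end{lemma}

\begin{proof}
Write $\vartheta=\theta_{ab}$, assume that $\vartheta\ne0$, and condition on all the sequences other than $\xi^a$ and $\xi^b$. For $m\ge1$ and $j\le n-2m$ we have
\[\gamma_j-2\gamma_{j+m}+\gamma_{j+2m}=\vartheta\Delta_j+h_j,\]
where $h_j$ is now a constant and
\[\Delta_j=\xi^b_{j+2m}-\xi^b_j+2\sum_{j+m<i<j+2m}\xi_i^b-2\sum_{j<i<j+m}\xi_i^b.\]
Let $\Delta_j'$ be an independent copy of $\Delta_j$. The second moment of $\Delta_j-\Delta_j'$ lies between $cm$ and $Cm$, and its fourth moment is at most $Cm^2$. By the Paley--Zygmund and Chebyshev inequalities, there is a constant $\Lambda\ge1$ such that
\[\P\bigl[\sqrt m/\Lambda\le|\Delta_j-\Delta'_j|\le\Lambda\sqrt m\,\bigr]\ge c.\]

If $|\vartheta|\le\Lambda^{-2}$, choose $m=\lceil1/|\vartheta|\rceil$. On the event just displayed, $|\vartheta(\Delta_j-\Delta'_j)|$ lies between $1/(\Lambda\sqrt m)$ and $\sqrt2$. If $|\vartheta|>\Lambda^{-2}$, choose $m=1$, and note that $\Delta_j-\Delta'_j=1$ with probability at least $c$. In both cases $1/m\ge c|\vartheta|$, and $\|\vartheta(\Delta_j-\Delta_j')\|_\T\ge c/\sqrt m$ with probability at least $c$. By the triangle inequality there is a constant $c_1>0$, independent of $h_j$, such that
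\[\P\bigl[\|\vartheta\Delta_j+h_j\|_\T\ge c_1/\sqrt m\,\bigr]\ge c_1.\]
Call $j$ \emph{good} if this event occurs. For good $j$ we have
\[\|\gamma_j\|_\T^2+\|\gamma_{j+m}\|_\T^2+\|\gamma_{j+2m}\|_\T^2\ge c_1^2/(6m).\]

Now take $\lfloor n/(3m)\rfloor$ disjoint intervals of length $3m$ in $[n]$. Each is partitioned by the triples $\{j,j+m,j+2m\}$ as $j$ runs over its first $m$ elements. The expected number of these $j$ that are good is at least $c_1m$, so with probability at least $c_1/2$ at least $c_1m/2$ of them are good. When that happens, the interval contributes at least $c_1^3/12$ to the sum in \eqref{gamma}. These events are independent for different intervals, since each depends only on the $\xi_i^b$ with $i$ in the interval. Hence $|\Phi_n(t)|\le(1-c)^{\lfloor n/(3m)\rfloor}$, which proves the lemma.
\end{proof}

When $\theta$ is small we use the other frequencies.

\begin{lemma}\label{linear}
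If $\a,\be\in[-\pi,\pi]$, then $\sum_{j=0}^{n-1}\|\a+\be j\|_\T^2\ge c\min(n,n\a^2+n^3\be^2)$.
\end{lemma}

\begin{proof}
If $n|\be|\le|\a|/2$, then every term is at least $\a^2/4$, which is enough. Otherwise $n\a^2\le4n^3\be^2$. Since $\|x\|_\T^2\ge2-2\cos x$, the sum is at least $2n-2|\sin(n\be/2)/\sin(\be/2)|$. By the usual estimate for the Dirichlet kernel, this is at least $cn\min(1,n^2\be^2)$.
\end{proof}

\begin{corollary}\label{decay}
For every $N$ we have $|\Phi_n(t)|\le C(1+|t|)^{-N}$ for all $n$ and all $t\in\Omega_n$.
\end{corollary}

\begin{proof}
Let $T=n\max|\theta_{ab}|$, with $T=0$ if $k=1$. Choose $a$ to maximize $n\a_a^2+n^3\be_a^2$, and let $\rho^2$ be the smaller of this maximum and $n$. The maximum is $O(n^3)$, so $|t|\le C(1+T+\rho^3)$. If $T^2\ge\rho$, the result follows from Lemma \ref{theta}.

Suppose that $T^2<\rho$, and let $\Theta=\sum_j\bigl(\sum_{b\ne a}\theta_{ab}(S\xi^b)_j\bigr)^2$. Each $(S\xi^b)_j$ has $L^{2p}$ norm $O(\sqrt n)$, so $\Theta$ has $L^p$ norm at most $CT^2\le C\rho$. By Lemma \ref{linear}, $\sum_j\|\gamma_j\|_\T^2\ge c_2\rho^2-\Theta$ for a constant $c_2>0$. Thus \eqref{gamma} and Markov's inequality give
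\[|\Phi_n(t)|\le e^{-c\rho^2}+\P[\Theta>c_2\rho^2/2]\le C\rho^{-p}\]
for every $p$. This suffices, since $|t|\le C(1+\rho)^3$ and $|\Phi_n|\le1$.
\end{proof}

\subsection{An expansion to all orders}

Write points of $\R^D$ as $w=(x,y,z)$ with $x,y\in\R^k$ and $z\in\R^d$, and let $\iota(x,y,z)=(-x,-y,z)$. Let $\cB$ be a Brownian motion in $\R^k$ whose coordinates have variance $v$ at time $1$, and consider the It\^o diffusion
\begin{equation}\label{sde}
dx=d\cB,\qquad dy=x\,ds,\qquad dz=d\cB\wedge x.
\end{equation}

\begin{lemma}\label{weak}
There are smooth functions $\Psi_0,\Psi_1,\dots$ on $\R^D$, with all derivatives of polynomial growth, such that for each $R$ there is a constant $C$ with
\[\Bigl|\Phi_n(t)-\sum_{r<R}\e^r\Psi_r(t)\Bigr|\le C\e^R(1+|t|)^C\]
for all $n$ and $t$. They satisfy $\Psi_r(\iota t)=(-1)^r\Psi_r(t)$, and $\Psi_0$ is the characteristic function at time $1$ of the diffusion \eqref{sde} started at the origin.
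\end{lemma}

\begin{proof}
For integers $p,q\ge0$ let $\|f\|_{p,q}$ be the supremum of $(1+|w|)^{-q}|\partial f(w)|$ over all $w$ and all partial derivatives $\partial$ of order at most $p$. We work with smooth $f$ such that, for some $q$, these norms are finite for all $p$. Call a family of linear operators $\mathcal A$ \emph{tame} if there is an $l$ such that
\[\|\mathcal Af\|_{p,q+l}\le C_{p,q}\|f\|_{p+l,q}\]
for all $p,q$, uniformly over the family. Differential operators with polynomial coefficients are tame. Tameness is preserved by sums, compositions and averages.

The semigroup of \eqref{sde} is
\[P_sf(x,y,z)=\E f\Bigl(x+\cB_s,\ y+sx+\int_0^s\cB_{s'}\,ds',\ z+\cB_s\wedge x+\int_0^sd\cB\wedge\cB\Bigr).\]
The argument of $f$ is a random affine function of $(x,y,z)$ whose coefficients have bounded moments of all orders for $s\le1$. Differentiating under the expectation shows that $(P_s)_{0\le s\le1}$ is tame. By It\^o's formula and the semigroup law, $\partial_sP_sf=P_sLf=LP_sf$, where $L$ is the generator.

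The transition operator of the chain $(W_{n,j})_j$ is
\[T_\e f(x,y,z)=\E f(x+\e\xi_1,\ y+\e^2x,\ z+\e\,\xi_1\wedge x).\]
Taylor's theorem in $\e$ gives, for every $N$,
\[T_\e=1+\sum_{2\le j<N}\e^jL_j+\e^N\mathcal A_{N,\e}.\]
Here the $L_j$ are differential operators with polynomial coefficients, and $(\mathcal A_{N,\e})_{|\e|\le1}$ is tame. There is no linear term because $\E\xi=0$, and $L_2=L$ because $\xi_1$ and $\cB_1$ have the same covariance.

Given $f$, define functions $U_r(s)$ on $\R^D$, for $0\le s\le1$, by $U_0(s)=P_sf$ and, for $r\ge1$,
\[U_r(s)=\int_0^sP_{s-s'}F_r(s')\,ds',\qquad F_r=\sum_{j=3}^{r+2}L_jU_{r+2-j}-\sum_{2\le j\le1+r/2}\frac{\partial_s^jU_{r+2-2j}}{j!}.\]
Then $\partial_sU_r=LU_r+F_r$, where $F_0=0$. Using this equation and induction, we see that for all fixed $r$ and $j$ the operators $f\mapsto\partial_s^jU_r(s)$ form a tame family.

Put $U=\sum_{r<R}\e^rU_r$, so that $U(0)=f$, and expand $U(s+\e^2)-T_\e U(s)$ in powers of $\e$. The coefficients of $1$ and $\e$ vanish. For $0\le r<R$ the coefficient of $\e^{r+2}$ is $\partial_sU_r-LU_r-F_r=0$. The difference is therefore $\e^{R+2}$ times a tame family applied to $f$. With $s_j=1-j/n$, the Markov property gives the telescoping sum
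\[\E f(W_{n,n})-U(1)(0)=\sum_{j=1}^n\E\bigl[\bigl(T_\e U(s_j)-U(s_j+\e^2)\bigr)(W_{n,j-1})\bigr].\]
By \eqref{moments}, this is $O(\e^R\|f\|_{l,0})$ for some $l$ depending on $R$.

Now take $f(w)=e^{it\cdot w}$ and let $\Psi_r(t)=U_r(1)(0)$. This gives the stated inequality and the description of $\Psi_0$. By tameness, the functional $f\mapsto U_r(1)(0)$ is bounded in $\|\cdot\|_{l,q}$ for some $l$ and every $q$. We may therefore differentiate in $t$ inside it, which multiplies $f$ by a monomial in $w$. So $\Psi_r$ is smooth and its derivatives have polynomial growth.

Finally, $T_\e(f\circ\iota)=(T_{-\e}f)\circ\iota$, so $L_j(f\circ\iota)=(-1)^j(L_jf)\circ\iota$. Also $P_s$ commutes with composition with $\iota$, as $-\cB$ has the same law as $\cB$. By induction, replacing $f$ by $f\circ\iota$ replaces $U_r$ by $(-1)^rU_r\circ\iota$. This proves the parity statement.
\end{proof}

The decay of $\Phi_n$ is inherited by each of the coefficients.

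\begin{lemma}\label{schwartz}
Every $\Psi_r$ is a Schwartz function.
\end{lemma}

\begin{proof}
We first show by induction on $r$ that $\Psi_r$ decays faster than any power. Let $C\ge1$ be the constant from Lemma \ref{weak} for $R=r+1$. Given $N\ge1$ and $|t|\ge2$, choose $n=\lceil|t|^{2(C+N)}\rceil$. Then $t\in\Omega_n$ and
\[|\Psi_r(t)|\le\e^{-r}\Bigl(|\Phi_n(t)|+\sum_{j<r}|\Psi_j(t)|\Bigr)+C\e(1+|t|)^C.\]
The last term is $O(|t|^{-N})$. So is the first, since $\e^{-r}$ is at most a fixed power of $|t|$, while the bracket decays faster than any power by Corollary \ref{decay} and the inductive hypothesis.

For any smooth $F$ and $0<h\le1$, Taylor's theorem gives $|\nabla F(t)|\le C(h^{-1}\sup|F|+h\sup|\nabla^2F|)$, the suprema being over the unit ball about $t$. Take $h$ to be a large negative power of $|t|$. We see that rapid decay of $F$ and polynomial growth of $\nabla^2F$ imply rapid decay of $\nabla F$. Repeating this deals with all derivatives of $\Psi_r$.
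\end{proof}

\section{A local limit theorem for the margins}

\subsection{Fourier inversion}\label{inversion}

Let $q_r(w)=(2\pi)^{-D}\int\Psi_r(t)e^{-it\cdot w}\,dt$. These are Schwartz functions, and $q_0$ is the density of the diffusion at time $1$. For $w$ in the lattice $\e\Z^k\times\e^3\Z^k\times\e^2\Z^d$,
\[n^{2k+d}\,\P[W_{n,n}=w]=(2\pi)^{-D}\int_{\Omega_n}\Phi_n(t)e^{-it\cdot w}\,dt.\]
Apply Lemma \ref{weak} with $R+1$ in place of $R$ on the ball $|t|\le\e^{-1/(C+D)}$, where $C$ is the constant it provides. The remainder has integral $O(\e^R)$ over this ball, and so does $\e^R|\Psi_R|$. Outside the ball, the integrals of $|\Phi_n|$ over $\Omega_n$ and of the $|\Psi_r|$ are $O(\e^R)$, by Corollary \ref{decay} and Lemma \ref{schwartz}. Hence, uniformly in $w$,
\begin{equation}\label{llt}
n^{2k+d}\,\P[W_{n,n}=w]=\sum_{r<R}\e^rq_r(w)+O(\e^R).
\end{equation}

Since $q_r\circ\iota=(-1)^rq_r$, we have $q_r(0,0,z)=0$ for odd $r$. So only integer powers of $1/n$ occur at the points $(0,0,z)$. In particular, when $k=1$, the quantity $n^2\P[\cE_n]$ has an expansion in powers of $1/n$. Its leading coefficient is positive, being the density at the origin of the non-degenerate Gaussian vector $(\cB_1,\int_0^1\cB)$. For general $k$, the probability $\P[\cE_n]$ is the $k$th power of that for $k=1$. Dividing \eqref{llt} by $n^{2k}\P[\cE_n]$ and using Lemma \ref{counts} proves the expansion in Theorem \ref{local}, with
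\[p_0(z)=q_0(0,0,z)\Big/\int q_0(0,0,z')\,dz'.\]

We record how the expansion can be summed. Let $\mathbf M=(M(A_a,A_b))_{a<b}$.

\begin{corollary}\label{summed}
For every bounded function $F$ on $\R^d$ and every $R$,
\[\E F(\mathbf M/n)=\sum_{r<R}n^{-r-d}\sum_{m\in\Z^d}F(m/n)p_r(m/n)+O(n^{-R}).\]
\end{corollary}

\begin{proof}
No margin exceeds $n^2$ in modulus. Sum the expansion, taken to order $R+d$, over the $O(n^{2d})$ points with $\max|m_{ab}|\le n^2$. The remainders add up to $O(n^{-R})$. Since the $p_r$ are Schwartz functions, the same bound holds for the terms with $r\ge R$ and for the cost of extending the sums to $\Z^d$.
\end{proof}

\subsection{The leading term}

Give $[-1,1]$ its uniform probability measure. Let $\cH$ be the orthogonal complement of the affine functions in $L^2[-1,1]$, and let $\Pi$ be the orthogonal projection onto $\cH$. Define $\mathcal Sf(u)=\frac12\int_{-1}^1\sgn(u-u')f(u')\,du'$, and let $K$ be the restriction of $\Pi\mathcal S$ to $\cH$.

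\begin{lemma}\label{spectrum}
The functions $e_l^\pm$ form an orthonormal basis of $\cH$, and $Ke_l^\pm=\pm e_l^\mp/\om_l$.
\end{lemma}

\begin{proof}
The operator $K$ is compact and skew-adjoint. For $f\in\cH$, the function $\mathcal Sf$ is a primitive of $f$, so $(Kf)'-f$ is constant. In particular $K$ is injective. If $Kf=f/(i\om)$ with $\om$ real, then $f'-i\om f$ is constant. As $f$ has mean zero, it is a multiple of $e^{i\om u}-\om^{-1}\sin\om$. This function is orthogonal to $u$ exactly when $\sin\om=\om\cos\om$. In that case it equals $e^{i\om u}-\cos\om$, and it is indeed an eigenfunction. Its real and imaginary parts have opposite parity, and each has squared norm $\frac12\sin^2\om$. The spectral theorem completes the proof.
\end{proof}

The product formula for the Bessel function of order $3/2$ \cite[\S15.41]{Wat} states that $3(\sin x-x\cos x)/x^3=\prod_l(1-x^2/\om_l^2)$. Putting $x=it$, and then comparing coefficients with $1/\varphi(t)=1+t^2/10+t^4/280+\cdots$, we get
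\begin{equation}\label{product}
\varphi(t)=\prod_l(1+t^2/\om_l^2)^{-1},\qquad\sum_l\om_l^{-2}=\frac1{10},\qquad\sum_l\om_l^{-4}=\frac1{350}.
\end{equation}

\begin{lemma}\label{leading}
Let $\mathbf g_l^\pm$ be independent standard normal vectors in $\R^k$. Then $p_0$ is the density of $vH$, where $H=\sum_l\om_l^{-1}\,\mathbf g_l^-\wedge\mathbf g_l^+$. It is positive everywhere, and it is unchanged if for one index $a$ we change the signs of all the coordinates $z_{ab}$. When $k=2$ its characteristic function is $\varphi(vt)$, and $p_0(0)=\tau$.
\end{lemma}

\begin{proof}
Identify the time interval $[0,1]$ with $[-1,1]$, and expand the white noise $d\cB/\sqrt v$ in the orthonormal basis consisting of $1$, $\sqrt3u$ and the $e_l^\pm$. The values of $x$ and $y$ at time $1$ are an invertible linear function of the coefficients of $1$ and $\sqrt3u$. The value of $z_{ab}$ is $\iint\sgn(s-s')\,d\cB_s^a\,d\cB_{s'}^b$, which is $v$ times the bilinear form of $\mathcal S$ evaluated at the $a$th and $b$th sequences of coefficients. It is thus a polynomial in $(x,y)$ whose coefficients are independent of $(x,y)$. By Lemma \ref{spectrum} its constant term is $vH_{ab}$. This gives a weakly continuous version of the conditional law of $z$ given $(x,y)$. The Schwartz density $q_0$ gives another. They must agree at the origin, which proves the first assertion.

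Given the $\mathbf g_l^+$, the vector $H$ is a centred Gaussian. If $\theta\ne0$ is regarded as a skew-symmetric matrix, then $\theta\cdot H$ has conditional variance $\sum_l\om_l^{-2}|\theta\mathbf g_l^+|^2$. Almost surely this is positive for all such $\theta$, since the $\mathbf g_l^+$ span $\R^k$. So with positive probability the conditional covariance lies between two fixed positive multiples of the identity, and $p_0$ is bounded below by a positive multiple of a Gaussian density.

The symmetry follows by negating the $a$th coordinate of every $\mathbf g_l^\pm$. A product of two independent standard normal variables has characteristic function $(1+t^2)^{-1/2}$. So when $k=2$, \eqref{product} gives $\E e^{itH}=\varphi(t)$, and $p_0(0)=(2\pi)^{-1}\int_\R\varphi(vt)\,dt=\tau$.
\end{proof}

This completes the proof of Theorem \ref{local}.

\section{The bias of a random die}

In the next two lemmas $k=1$. For $f\in\R^n$ write $\av f_n$ for the average of its entries. Let $\ell\in\R^n$ be the increasing affine function of $j$ with $\av\ell_n=0$ and $\av{\ell^2}_n=1$. Let $\Pi_n$ be the orthogonal projection onto the complement of $1$ and $\ell$.

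\begin{lemma}\label{onedie}
Uniformly over $f\in\R^n$ with $\Pi_nf=f$ and $\|f\|_\infty\le n^{1/100}$,
\[\E\Bigl[\exp\Bigl(i\e\sum_jf_j\xi_j\Bigr)\Bigm|\cE_n\Bigr]=e^{-v\av{f^2}_n/2}\Bigl(1-\frac{i\mu\e}6\Bigl(\av{f^3}_n+\frac3v\av{f\ell^2}_n\Bigr)\Bigr)+O(n^{-3/4}).\]
\end{lemma}

\begin{proof}
The left-hand side is $\mathcal I(f)/\mathcal I(0)$, where
\[\mathcal I(f)=\int_{[-\pi,\pi]^2}\prod_j\psi\bigl(\e f_j+\a+\be(n-j)\bigr)\,d\a\,d\be.\]
Make the linear substitution $\a+\be(n-j)=\e(\a'+\be'\ell_j)$. Its Jacobian cancels in the quotient, the new domain has area $O(n^2)$, and $\rho^2=\a'^2+\be'^2$ is within a constant factor of $n\a^2+n^3\be^2$. By \eqref{psi} and Lemma \ref{linear}, the integrand has modulus at most $\exp(C\av{f^2}_n-c\min(n,\rho^2))$. So the region $\rho>n^{1/50}$ contributes $O(n^{-1})$.

In the remaining disc, $F=f+\a'+\be'\ell$ has entries of size $O(n^{1/50})$. Since $\log\psi(x)=-vx^2/2-i\mu x^3/6+O(x^4)$ near zero, the integrand is
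\[\exp\bigl(-v(\av{f^2}_n+\rho^2)/2\bigr)\bigl(1-i\mu\e\av{F^3}_n/6+O(n^{-3/4})\bigr).\]
We may extend the integral of the main terms to the whole plane at a cost of $O(n^{-1})$. If $\a',\be'$ are independent centred normal variables of variance $1/v$, then $\av{F^3}_n$ has mean $\av{f^3}_n+3\av{f\ell^2}_n/v$. Dividing by the case $f=0$ finishes the proof.
\end{proof}

For a die $B$ with $1+\eta_j$ faces equal to $j$, put $G_n=\e\,\Pi_nS\eta$. If $A$ is a die with counts $1+\xi_j$, then $\Pi_n\xi=\xi$, so by Lemma \ref{counts}
\begin{equation}\label{margin}
M(A,B)/n=\e\sum_jG_n(j)\xi_j.
\end{equation}

\begin{lemma}\label{profile}
If $B$ is a random die, then every moment of $\|G_n\|_\infty$ is bounded uniformly in $n$, and
\[\bigl(\av{G_n^2}_n,\av{G_n^3}_n,\av{G_n\ell^2}_n\bigr)\longrightarrow\bigl(v\av{G^2},\ v^{3/2}\av{G^3},\ v^{1/2}\av{3u^2G}\bigr)\]
in distribution.
\end{lemma}

\begin{proof}
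By \eqref{llt}, the contribution of the last $\lfloor n/2\rfloor$ steps to $(X_n,Y_n)$ takes any given value with probability $O(n^{-2})$, whereas $\P[\cE_n]\ge cn^{-2}$. It follows that the law of $(\eta_j)_{j\le\lceil n/2\rceil}$ has bounded density with respect to the law of independent copies of $\xi$. By reflection, the same is true of the last $\lceil n/2\rceil$ entries.

Interpolate the partial sums $\e\sum_{i\le j}\eta_i$ linearly, placing the $j$th at $2j/n-1$, to get a random continuous function on $[-1,1]$. For independent steps these functions are tight, by Donsker's theorem, and their supremum norms have bounded moments, by Doob's inequality. Applying the density bound to each half shows that both statements hold for $\eta$.

Now apply Lemma \ref{onedie} to $\Pi_nf$, where $f$ is obtained by sampling a fixed step function $\tilde f$ on $[-1,1]$. It shows that $\e\sum_jf_j\eta_j$ is asymptotically normal with mean zero and variance $v\av{(\Pi\tilde f)^2}$. So the interpolated sums converge in distribution, in the uniform norm, to $\sqrt v$ times the integral of white noise projected onto $\cH$.

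Since $\sum_j\eta_j=0$, the entry $(S\eta)_j$ is the sum of the $(j-1)$st and $j$th partial sums. Hence $G_n$ converges in the same sense to $\sqrt v$ times the image of the projected white noise under $K$. By Lemma \ref{spectrum} this image has the law of $G$. The lemma follows, since $\ell$ converges uniformly to $\sqrt3u$ and $\Pi_n$ is uniformly bounded in the supremum norm.
\end{proof}

\begin{lemma}\label{biaslimit}
If $B$ is a random die, then $\sqrt n\bias(B)$ converges in distribution to $-\mu\,\Xi/(3\sqrt{2\pi v^3})$, and $n\,\E\bias(B)^2\to\kappa$.
\end{lemma}

\begin{proof}
Let $\chi$ be a bounded odd function that is continuous away from zero, and put $\bias_\chi(B)=\E[\chi(M(A,B)/n)\mid B]$. Then $\E\bias_\chi(B)^2$ is the expectation of $\chi(M(A_1,A_2)/n)\chi(M(A_3,A_2)/n)$. Apply Corollary \ref{summed} with $k=3$ and $R=2$. The sum involving $p_0$ is exactly zero, by the symmetry in Lemma \ref{leading} with $a=1$. The sum involving $p_1$ is a Riemann sum, so
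\begin{equation}\label{square}
\lim_{n\to\infty}n\,\E\bias_\chi(B)^2=\int_{\R^3}\chi(z_{12})\chi(z_{32})p_1(z)\,dz.
\end{equation}

For $T>1$ define
\[\chi_T(z)=\frac1\pi\int_{1/T\le|t|\le T}\frac{\sin tz}t\,dt.\]
These functions are uniformly bounded and tend to $\sgn z$ as $T\to\infty$. Using \eqref{square} for $\chi=\sgn-\chi_T$, and dominated convergence, we obtain
\begin{equation}\label{truncate}
\lim_{T\to\infty}\lim_{n\to\infty}n\,\E\bigl(\bias(B)-\bias_{\chi_T}(B)\bigr)^2=0.
\end{equation}

Fix $T$. By Lemma \ref{profile}, $T\|G_n\|_\infty\le n^{1/100}$ except with probability $O(n^{-2})$. When this holds, \eqref{margin} and Lemma \ref{onedie} with $f=tG_n$ give
\[\sqrt n\bias_{\chi_T}(B)=-\frac\mu{6\pi}\int_{1/T\le|t|\le T}e^{-vt^2\av{G_n^2}_n/2}\Bigl(t^2\av{G_n^3}_n+\frac3v\av{G_n\ell^2}_n\Bigr)dt+O_T(n^{-1/4}).\]
The exceptional event contributes $o(1)$ to the second moment. So, by Lemma \ref{profile} again, $\sqrt n\bias_{\chi_T}(B)$ converges in distribution, together with its second moment, to
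\[-\frac\mu{6\pi}\int_{1/T\le|t|\le T}e^{-v^2t^2\av{G^2}/2}\bigl(v^{3/2}t^2\av{G^3}+9v^{-1/2}\av{u^2G}\bigr)\,dt.\]
By \eqref{product} we have $\E e^{-t^2\av{G^2}/2}=\varphi(t)$, so all negative moments of $\av{G^2}$ are finite. The last display therefore converges in $L^2$, as $T\to\infty$, to the same integral over $\R$. That equals $-\mu\,\Xi/(3\sqrt{2\pi v^3})$, whose second moment is $\kappa$. Both assertions now follow from \eqref{truncate}.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem \ref{patterns}]
Apply Corollary \ref{summed} to the indicator function of the set $O_\sigma=\{z:\sgn z_{ab}=\sigma_{ab}\text{ for all }a<b\}$. This is an open orthant in a coordinate subspace of dimension $d-\nu$. For a Schwartz function $f$ on $\R$, the Euler--Maclaurin formula gives a complete expansion
\[\frac1n\sum_{m\ge1}f(m/n)\sim\int_0^\infty f-\frac{f(0)}{2n}-\frac{f'(0)}{12n^2}+\cdots,\]
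with each remainder controlled by a Schwartz seminorm of $f$. Applying it to $p_r$ in each of the $d-\nu$ free coordinates in turn gives the required expansion. Its leading coefficient is
\begin{equation}\label{czero}
C_0(\sigma)=\int_{O_\sigma}p_0,
\end{equation}
taken with respect to $(d-\nu)$-dimensional Lebesgue measure and read as $p_0(0)$ if $\nu=d$. This is positive by Lemma \ref{leading}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strength}]
We have $2\P[B\succ A\mid B]-1=-\bias(B)-\P[M(A,B)=0\mid B]$. The last probability has mean $O(1/n)$ by Theorem \ref{local}, so the result follows from Lemma \ref{biaslimit}.
\end{proof}

For the last assertion of Theorem \ref{triple} we must compare the two constants.

\begin{lemma}\label{constants}
We have $0<J<2.7$ and $I>2.8$.
\end{lemma}

\begin{proof}
By \eqref{product}, $\varphi(t)\ge e^{-t^2/10}$, so $I\ge\sqrt{5\pi/2}>2.8$.

Put $Q=\av{G^2}$, $\Gamma_3=\av{G^3}$ and $\Gamma_1=\av{3u^2G}$, so that
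\[J=\E[\Gamma_3^2/Q^3]+6\,\E[\Gamma_3\Gamma_1/Q^2]+9\,\E[\Gamma_1^2/Q].\]
For $r>0$ let $\E_r$ denote expectation under the probability measure with density $e^{-r^2Q/2}/\varphi(r)$. For $j\ge1$ and $F/Q^j$ integrable, Fubini's theorem gives
\begin{equation}\label{laplace}
\E[F/Q^j]=\frac1{2^{j-1}(j-1)!}\int_0^\infty r^{2j-1}\varphi(r)\,\E_rF\,dr.
\end{equation}
Under $\E_r$, the process $G$ is centred Gaussian with covariance
\[\cC(u,u')=\sum_l\lambda_l\bigl(e_l^+(u)e_l^+(u')+e_l^-(u)e_l^-(u')\bigr),\qquad\lambda_l=\frac1{\om_l^2+r^2}.\]
Write $m=\E_rQ=2\sum_l\lambda_l$ and $\zeta_l=2\sqrt2/\om_l$. Direct calculation with $\sin\om_l=\om_l\cos\om_l$ shows that
\[\av{3u^2e_l^+}=\zeta_l,\qquad\av{3u^2e_l^-}=0,\qquad(e_l^+)^2+(e_l^-)^2=2-\zeta_le_l^+.\]
In particular $\cC(u,u)=m-\sum_l\lambda_l\zeta_le_l^+(u)$. Let $\mathcal Y$ be the average of $\cC(u,u')^3$ over $[-1,1]^2$. It is non-negative, because products of positive semidefinite kernels are positive semidefinite. Wick's formula gives
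\[\E_r\Gamma_3^2=6\mathcal Y+9\sum_l\lambda_l^3\zeta_l^2,\qquad\E_r\Gamma_3\Gamma_1=-3\sum_l\lambda_l^2\zeta_l^2,\qquad\E_r\Gamma_1^2=\sum_l\lambda_l\zeta_l^2.\]
Substituting into \eqref{laplace}, we arrive at
\begin{equation}\label{Jformula}
J=\int_0^\infty\varphi(r)\Bigl(\frac{r^5}8\cdot6\mathcal Y+9r\sum_l\lambda_l\zeta_l^2\Bigl(1-r^2\lambda_l+\frac{r^4\lambda_l^2}8\Bigr)\Bigr)\,dr.
\end{equation}
As $0<r^2\lambda_l<1$, the innermost bracket lies in $(0,1)$. Hence $J>0$.

By \eqref{product} every $\om_l$ exceeds $4$, so $|\cos\om_l|<1/4$ and
\[-\zeta_le_l^+(u)=\frac{4\cos\om_l\,(\cos\om_l-\cos\om_lu)}{\sin^2\om_l}\le\frac{4|\cos\om_l|}{1-|\cos\om_l|}\le\frac43.\]
Thus $\cC(u,u)\le5m/3$, and by the Cauchy--Schwarz inequality $|\cC(u,u')|\le5m/3$. Regarding $\cC$ as an operator, we have $\E_rQ^3=m^3+6m\tr\cC^2+8\tr\cC^3$. It follows that
\[6\mathcal Y\le\tfrac53\cdot6m\tr\cC^2\le\tfrac53\,\E_rQ^3.\]
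By \eqref{laplace} with $F=Q^3$ and $j=3$, the first term in \eqref{Jformula} contributes at most $5/3$.

Next, $\lambda_l\om_l^2$ increases with $l$ while $\om_l^{-2}$ decreases. Chebyshev's sum inequality with weights $\om_l^{-2}$ therefore gives
\[\frac{\sum_l\lambda_l\zeta_l^2}{m}=\frac{4\sum_l\lambda_l\om_l^{-2}}{\sum_l\lambda_l}\le\frac{4\sum_l\om_l^{-4}}{\sum_l\om_l^{-2}}=\frac4{35}.\]
By \eqref{laplace} with $F=Q$ and $j=1$, the second term in \eqref{Jformula} contributes at most $36/35$. So $J\le5/3+36/35<2.7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triple}]
We check the hypotheses of Lemma \ref{reduction}. Theorem \ref{local} with $k=2$ and Lemma \ref{leading} give $\E\delta_1=\tau/n+O(n^{-2})$. Theorem \ref{patterns} gives $\E\delta_1\delta_2=O(n^{-2})$.

The quantity $\E\bias(B)^2=-\E s_1s_2$ is a signed sum of probabilities of patterns, so it has an expansion in integer powers of $1/n$. By Lemma \ref{biaslimit}, this expansion must begin $\kappa/n+O(n^{-2})$.

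Similarly, $\E s_1s_2\delta_3$ is a signed sum of the probabilities of four patterns with one tie each. By \eqref{czero}, the coefficient of $1/n$ in it is the integral of $\sgn(z_{12})\sgn(z_{23})p_0(z)$ over the plane $z_{13}=0$. This vanishes by the symmetry in Lemma \ref{leading} with $a=1$. So $\E s_1s_2\delta_3=O(n^{-2})$, and the four formulas follow.

Finally, $2\kappa/\tau=\mu^2J/(9v^2I)$. This is $J/(9I)$ in the balanced sequences model and $J/I$ in the multiset model. By Lemma \ref{constants}, both numbers lie strictly between $0$ and $1$.
\end{proof}

\end{document}
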